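\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\lieb}{\mathfrak{b}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Soliton equations and the cyclic element]{Soliton equations, the cyclic element, and products over roots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frenkel, Givental and Milanov showed that the Hirota equations of a
simple singularity are those of the principal Kac--Wakimoto hierarchy
of the same $ADE$ type. Their argument compares operator product
expansions with regularized integrals of periods. We give a short
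proof, uniform in the type, which takes place in the finite-dimensional
Lie algebra. Each Kac--Wakimoto coefficient is expressed through one
component of an eigenvector of a triangular operator, and a count of
poles turns this component into the required product over roots.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lieg$ be a simple Lie algebra of type $A_N$, $D_N$ or $E_N$.
Kac and Wakimoto \cite{KW} attached to the principal realization of the
basic representation of its affinization the Hirota equations
\begin{multline}\label{hirota}
\operatorname{Res}\frac{d\zeta}{\zeta}\sum_{i=1}^N
a_i\,\Gamma^{\alpha_i}(\zeta)\tau\otimes\Gamma^{-\alpha_i}(\zeta)\tau
=\frac{(\rho|\rho)}{h^2}\,\tau\otimes\tau\\
+\sum_{m}\frac mh\,(y_m\otimes1-1\otimes y_m)
(\partial_{y_m}\otimes1-1\otimes\partial_{y_m})\,\tau\otimes\tau ,
\end{multline}
in which
\[
\Gamma^{\alpha}(\zeta)=\exp\Big(\sum_m\alpha(H_a)\,y_m\zeta^m\Big)
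\exp\Big(-\sum_m\alpha(H_{N+1-a})\,\partial_{y_m}\frac{\zeta^{-m}}{m}\Big).
\]
The notation is as follows.
\begin{itemize}
\item $\Delta$ is the root system of a Cartan subalgebra $\lieh$. The
invariant form gives every root square length $2$, and we use it to
identify a Cartan subalgebra with its dual.
\item $M$ is a Coxeter transformation of $\lieh$, $h$ is its order, and
$\eta=e^{2\pi\sqrt{-1}/h}$. It has $N$ orbits on $\Delta$, each of size
$h$, with representatives $\alpha_1,\dots,\alpha_N$.
\item $1=m_1<m_2\leq\dots\leq m_N=h-1$ are the exponents. The basis
$\{H_a\}$ of $\lieh$ satisfies $MH_a=\eta^{m_a}H_a$ and
$(H_a|H_b)=h\delta_{a+b,N+1}$.
\item The index $m$ runs over the numbers $m_a+nh$ with $n\geq0$, one
variable $y_m$ being introduced for each pair $(a,n)$.
\item $(\rho|\rho)=Nh(h+1)/12$ is the square length of the Weyl vector.
\end{itemize}
The definition of the constants $a_i$ is recalled in Section \ref{kw}.

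\medskip

A second hierarchy comes from the simple singularity of the same type.
It was introduced by Givental and Milanov \cite{GM}, who observed that a
rescaling of the variables brings it to the form \eqref{hirota}, with
certain constants $\widetilde a_i$ in place of $a_i$. To describe them,
consider the polynomials on $\lieh$
\[
F_\alpha(x)=\prod_{\substack{\gamma\in\Delta\\(\gamma|\alpha)>0}}
\gamma(x)^{(\gamma|\alpha)^2}
=\alpha(x)^4\prod_{\substack{\gamma\in\Delta\\(\gamma|\alpha)=1}}\gamma(x),
\qquad\alpha\in\Delta .
\]
We have $F_{w\alpha}(wx)=F_\alpha(x)$ for $w$ in the Weyl group, so they
all have the same degree. The defining conditions
\cite[(3)--(5)]{GM} are
\begin{equation}\label{gm}
\frac{\widetilde a_i}{\widetilde a_j}
=\frac{F_{\alpha_j}(H_1)}{F_{\alpha_i}(H_1)},
\qquad\qquad
\sum_{i=1}^N\widetilde a_i=\frac{(\rho|\rho)}{h^2}.
\end{equation}
Here $\widetilde a_i$ is $h$ times the coefficient of $\alpha_i$ in
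\cite{GM}. The first condition is usually printed with the products
$\prod_{\gamma\in\Delta}(H_1|\gamma)^{-(\alpha_i|\gamma)^2/2}$. The
branches are fixed in \cite{GM} by declaring the ratio of the
coefficients of $w\alpha$ and $\alpha$ to be the exponential of the
integral, from $H_1$ to $w^{-1}H_1$, of the form
\[
-\frac12\sum_{\gamma\in\Delta}(\alpha|\gamma)^2\,\frac{d\gamma}{\gamma}
=-d\log F_\alpha .
\]
This exponential is $F_\alpha(H_1)/F_{w\alpha}(H_1)$, as in \eqref{gm}.

The agreement of the two hierarchies was conjectured in \cite{GM} and
checked there for $A_N$, $D_4$ and $E_6$. Wu \cite{Wu} treated $D_N$.
The general statement is due to Frenkel, Givental and Milanov
\cite{FGM}, and our purpose is to give a simpler proof of it.

\bigskip

{\bf Theorem.} {\em In every $ADE$ type, $a_i=\widetilde a_i$ for
$i=1,\dots,N$. Thus the Kac--Wakimoto and Givental--Milanov equations
are the same.}

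\bigskip

The proof in \cite{FGM}, which is the only uniform one known to us,
extracts $a_i$ from an operator product expansion. It then rewrites the
expansion as an integral of Picard--Lefschetz periods over a path in
the Frobenius manifold of the singularity, and compares two
regularizations of this integral at the discriminant. None of these
steps occurs below, and no lemma of \cite{FGM} is used. We check
directly that the $a_i$ satisfy \eqref{gm}. Apart from the standard
description of the principal realization, which is needed to define
$a_i$, the only substantial tool is the Bruhat decomposition.

\medskip

The ingredients are classical. Lemma \ref{vacuum} is the form in which
Kac and Wakimoto gave their coefficients, and it is also the starting
point of \cite{Wu}. The elements $n_x$ of Section \ref{roots}, product
formulas of the kind in Lemma \ref{poles}, and the use of Bruhat cells
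to triangularize a Lax operator all go back to Kostant's work on the
Toda lattice \cite{Ko2}. For the expansion of $n_x$ as a sum over
sequences of simple roots, see also \cite{BKK}. The product in Lemma
\ref{poles} is familiar from one-instanton calculations
\cite[(2.9)]{KMST}. What we add is the observation that the identity
$[\rho,\Lambda]=\Lambda-hf$ for the cyclic element $\Lambda$ reduces the
Theorem to this product.

\medskip

In Section \ref{kw} we express $a_i$ in terms of $\lieg$ and obtain the
second condition in \eqref{gm}. In Section \ref{roots} we prove the
first one.

\section{The Kac--Wakimoto coefficients}\label{kw}

The principal realization involves a second Cartan subalgebra. Fix a
triangular decomposition $\lieg=\lien_-\oplus\liet\oplus\lien_+$, with
root system $R$, simple roots $\beta_1,\dots,\beta_N$ and Chevalley
generators $e_j,f_j$. Write $\lieb_\pm=\liet\oplus\lien_\pm$, and let
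$U_\pm$ be the subgroups of the adjoint group $G$ with Lie algebras
$\lien_\pm$. The Weyl vector $\rho\in\liet$ satisfies
$(\rho|\beta_j)=1$, and the highest root $\theta$ has height
$(\rho|\theta)=h-1$. Choose root vectors $e_\theta$ and $f$ of weights
$\theta$ and $-\theta$ with $(e_\theta|f)=1$, and put
\[
e=e_1+\dots+e_N,\qquad \Lambda=e+f,\qquad
M=\exp\big(2\pi\sqrt{-1}\,\ad\rho/h\big).
\]
By a theorem of Kostant \cite{Ko1}, {\em the cyclic element $\Lambda$ is
regular semisimple, and $M$ acts on its centralizer as a Coxeter
transformation}. We take this centralizer as $\lieh$. Nothing is lost by
doing so, since Cartan subalgebras, Coxeter transformations and their
lifts to $G$ are unique up to conjugation. The fixed subalgebra of $M$ in
$\lieg$ is $\liet$. Also $M\Lambda=\eta\Lambda$, so $H_1$ is a nonzero
multiple of $\Lambda$.

In the principal realization, the affine algebra is spanned by a
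central element $K$, a derivation, and the elements $Xt^m$ with
$MX=\eta^mX$. The bracket is
\[
[Xt^m,Yt^n]=[X,Y]t^{m+n}+m\delta_{m,-n}(X|Y)K .
\]
In the basic representation $K$ acts as $1/h$, and the highest weight
vector is annihilated by the simple coroots
$[e_jt,f_jt^{-1}]=\beta_j+K$, $1\leq j\leq N$. For each $\alpha\in\Delta$
take a root vector $A_\alpha$ with respect to $\lieh$, and set
\[
A_{\alpha,m}=\frac1h\sum_{k=1}^h\eta^{-km}(M^kA_\alpha)\,t^m .
\]
The construction of \cite{KKLW} (see \cite[Chapter 14]{Kac}) states that
{\em the basic representation can be realized on $\C[y_m]$, with highest
weight vector $1$, in such a way that
\begin{equation}\label{field}
\sum_{m\in\Z}A_{\alpha,m}\zeta^{-m}=c_\alpha\Gamma^\alpha(\zeta)
\end{equation}
for some constants $c_\alpha$.} The coefficients in \eqref{hirota} are
those with which the vertex operators enter the Casimir operator on the
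tensor square. That is, by definition,
\[
a_i=a_{\alpha_i},\qquad\text{where}\quad
a_\alpha=\frac{h\,c_\alpha c_{-\alpha}}{(A_\alpha|A_{-\alpha})}.
\]

\begin{lemma}\label{vacuum}
For every $\alpha\in\Delta$,
\[
a_\alpha=\frac{(\rho|A_\alpha)(\rho|A_{-\alpha})}{h\,(A_\alpha|A_{-\alpha})}.
\]
\end{lemma}

\begin{proof}
Since $\Gamma^\alpha(\zeta)1=1+O(\zeta)$, formula \eqref{field} shows
that $A_{\alpha,0}\in\liet$ acts on the vector $1$ by $c_\alpha$. Each
$\beta_j$ acts on it by $-1/h$, so any $y\in\liet$ acts by
$-(\rho|y)/h$. As $M\rho=\rho$, we get
$c_\alpha=-(\rho|A_{\alpha,0})/h=-(\rho|A_\alpha)/h$.
\end{proof}

In particular, $a_\alpha$ does not depend on the scaling of the root
vectors, and $a_{M\alpha}=a_\alpha$.

\begin{corollary}\label{finite}
We have $\sum_{i=1}^Na_i=(\rho|\rho)/h^2$, and
\begin{equation}\label{af}
a_\alpha=-\frac{h}{\alpha(\Lambda)^2}\,
\frac{(f|A_\alpha)(f|A_{-\alpha})}{(A_\alpha|A_{-\alpha})}.
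\end{equation}
\end{corollary}

\begin{proof}
The vector $\rho$ is orthogonal to $\lieh$, because $M$ fixes $\rho$ and
$1-M$ is invertible on $\lieh$. Expanding $\rho$ in the root vectors
$A_\alpha$, we find
\[
(\rho|\rho)=\sum_{\alpha\in\Delta}
\frac{(\rho|A_\alpha)(\rho|A_{-\alpha})}{(A_\alpha|A_{-\alpha})}
=h\sum_{\alpha\in\Delta}a_\alpha=h^2\sum_{i=1}^Na_i .
\]
Next, $[\rho,\Lambda]=e-(h-1)f=\Lambda-hf$. Pair this with
$A_{\pm\alpha}$. By invariance of the form, and since
$(\Lambda|A_{\pm\alpha})=0$, the result is
\[
\pm\alpha(\Lambda)\,(\rho|A_{\pm\alpha})=-h\,(f|A_{\pm\alpha}).
\]
Substitution into Lemma \ref{vacuum} gives \eqref{af}.
\end{proof}

\section{Root products from the cyclic element}\label{roots}

We first compute the last fraction in \eqref{af} with $\Lambda$ replaced
by a triangular element $x+e$ and $\alpha$ by the highest root. We then
conjugate any pair $(\Lambda,\alpha)$ into this position.

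\subsection{An eigenvector of a triangular element}

Let $x\in\liet$ be regular. There is an element $n_x\in U_+$ such that
\[
n_x\,x=x+e ,
\]
{\em whose matrix entries are rational functions of $x$ with poles only
on the root hyperplanes}. Indeed, suppose that $X=x+X_k+\cdots$, where
$X_k$ has height $k\geq1$ and the omitted terms have greater height.
Applying $\exp\ad Z$ with $Z=(\ad x)^{-1}X_k$ removes the term of height
$k$, and it requires division by roots only. Starting from $x+e$, we
reach $x$ in $h-1$ such steps, and $n_x$ is the inverse of their
composition.

\begin{lemma}\label{poles}
There is a constant $C$ such that for all regular $x\in\liet$
\[
(f|n_xf)=\frac{C}{D(x)},\qquad\text{where}\quad
D(x)=\theta(x)^2\prod_{\substack{\gamma\in R\\(\gamma|\theta)=1}}\gamma(x).
\]
\end{lemma}

\begin{proof}
Decompose $v=n_xf$ into its components $v_\mu$ of weights
$\mu\in R\cup\{0\}$. Then $v_{-\theta}=f$, and the function in question
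is $\varphi(x)=(f|v_\theta)$. The equation
$[x+e,v]=n_x[x,f]=-\theta(x)v$ reads
\[
(\theta+\mu)(x)\,v_\mu=-\sum_{j=1}^N[e_j,v_{\mu-\beta_j}],
\]
where components outside $R\cup\{0\}$ are zero. Solving recursively, we
see that $\varphi$ is a linear combination, with constant coefficients,
of the fractions
\[
\frac1{(\theta+\mu_1)(\theta+\mu_2)\cdots(\theta+\mu_{2h-2})}.
\]
Here $-\theta=\mu_0,\mu_1,\dots,\mu_{2h-2}=\theta$ is a chain in
$R\cup\{0\}$ in which each step adds a simple root. Hence $\varphi$ is
homogeneous of degree $2-2h$. Since no weight occurs twice in a chain,
the reduced denominator of $\varphi$ divides
$\prod_{\mu\neq-\theta}(\theta+\mu)$.

On the other hand, $\varphi$ has poles only on root hyperplanes. We may
therefore discard from this product all factors that are not
proportional to a root. The weights $\mu=0$ and $\mu=\theta$ give the
factors $\theta$ and $2\theta$. For a root $\mu\neq\pm\theta$, suppose
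that $\theta+\mu=k\gamma$ with $\gamma\in R$. Then $k$ is rational and
$k^2=2+(\theta|\mu)\in\{1,2,3\}$. So $k=\pm1$ and $(\theta|\mu)=-1$,
which means that $\theta+\mu$ is a root with $(\theta+\mu|\theta)=1$.
It follows that $D\varphi$ is a polynomial. Finally, $\theta$ is
dominant, so
\[
\deg D=\sum_{\gamma>0}(\gamma|\theta)=2(\rho|\theta)=2h-2 .
\]
Thus the polynomial $D\varphi$ is homogeneous of degree $0$.
\end{proof}

\subsection{Comparison of the coefficients}

\begin{lemma}\label{main}
For every $\alpha\in\Delta$ we have $a_\alpha=-hC/F_\alpha(\Lambda)$.
\end{lemma}

\begin{proof}
The Weyl group is transitive on $\Delta$, so there is a Borel subalgebra
$\lieb\supset\lieh$ whose highest root is $\alpha$. By the Bruhat
decomposition, some $g\in U_-$ takes $\lieb$ to a Borel subalgebra
containing $\liet$. The subalgebra $g\lieb$ is then a sum of weight
spaces of $\liet$, and it contains $g\Lambda\in e+\lieb_-$. Hence it
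contains every $e_j$, and so $g\lieb=\lieb_+$. Consequently
\[
g\Lambda\in(e+\lieb_-)\cap\lieb_+,\qquad\text{that is,}\quad
g\Lambda=x+e\quad\text{with }x\in\liet .
\]
By triangularity, $\ad x$ has the same characteristic polynomial as
$\ad(x+e)$, and hence as $\ad\Lambda$. Therefore $x$ is regular.

The automorphism $p=n_x^{-1}g$ takes $\Lambda$ to $x$, hence $\lieh$ to
$\liet$ and $\Delta$ to $R$. It also takes $\lieb$ to $\lieb_+$, hence
$\alpha$ to $\theta$. This gives
\[
\alpha(\Lambda)=\theta(x),\qquad F_\alpha(\Lambda)=\theta(x)^2D(x),
\]
and it allows us to choose the root vectors
\[
A_\alpha=p^{-1}e_\theta=g^{-1}e_\theta,\qquad
A_{-\alpha}=p^{-1}f=g^{-1}n_xf .
\]
We have used here that $U_+$ fixes $e_\theta$. Since $U_-$ fixes $f$,
\[
(A_\alpha|A_{-\alpha})=1,\qquad (f|A_\alpha)=1,\qquad
(f|A_{-\alpha})=(f|n_xf).
\]
By \eqref{af} and Lemma \ref{poles},
$a_\alpha=-hC/\big(\theta(x)^2D(x)\big)=-hC/F_\alpha(\Lambda)$.
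\end{proof}

\begin{proof}[Proof of the Theorem]
The polynomials $F_\alpha$ are homogeneous of a common degree, and $H_1$
is a nonzero multiple of $\Lambda$. By Lemma \ref{main} and \eqref{gm},
both $(a_i)$ and $(\widetilde a_i)$ are therefore multiples of the vector
$\big(1/F_{\alpha_i}(H_1)\big)$. By Corollary \ref{finite} and
\eqref{gm}, their coordinates have the same nonzero sum
$(\rho|\rho)/h^2$. Hence they are equal.
\end{proof}

\medskip

\noindent{\em Remark.} It is shown in \cite{FGM}, by a vertex operator
calculation, that
\[
a_i=h^{-1}\prod_{k=1}^{h-1}(1-\eta^k)^{(\alpha_i|M^k\alpha_i)} ,
\]
and the question is raised there of a general direct proof that these
numbers are proportional to $1/F_{\alpha_i}(H_1)$. We did not need this
formula. Together with Lemma \ref{main}, it yields the proportionality
for all types at once and without singularity theory.

\end{document}
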